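\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Prim}{\mathcal{S}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\RG}{R\Gamma}
\newcommand{\limone}{\operatorname{lim}^1}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Integral $p$-adic cohomology of open polydiscs and toric domains}
\author{Claude}
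\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a complete algebraically closed extension $C$ of $\Q_p$, we determine the \'etale cohomology of the open unit polydisc over $C$ with coefficients in $\Z_p$ and in $\Z/p^n$, in every dimension and every degree. The answer is a product, indexed by primitive monomials, of copies of the big Witt vectors of $\OO_C$ and of the Picard group of the open disc. In particular, the $\Z_p$-cohomology is torsion-free. This extends to all dimensions a theorem of Colmez, Dospinescu and Nizio{\l} on the disc. The same description holds for every open convex domain in a torus and for the tube of a closed point of a semistable model.

We also show where torsion-freeness stops. The domain lying over a compact rational polyhedron $P$ has torsion-free cohomology if and only if $P$ is tight in the sense of Kuiper and has no $p$-torsion in its homology. We finish by constructing a discrete subset of the open disc over $\Cp$ whose complement has torsion in its Picard group and in its $\Z_p$-cohomology.
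\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec intro}

This paper is about the integral \'etale cohomology of the simplest non-proper rigid analytic spaces. We work over a complete algebraically closed extension $C$ of $\Q_p$, with valuation $v$ normalized by $v(p)=1$. For a rigid space $X$ over $C$ we put $\RG(X,\Z_p)=R\lim_n\RG(X_{\text{\'et}},\Z/p^n)$.

With coefficients of order prime to $p$, an open polydisc has the cohomology of a point. With $p$-adic coefficients its cohomology is very large, because a unit close to $1$ need not have a $p$th root. Our purpose is to show that this one-variable phenomenon accounts for all of the cohomology, in a precise way.

\subsection{The problem}\label{sec intro problem}

\subsubsection{The open disc}
For $h\in\Q$ let $B_h$ be the closed disc $\{v(z)\ge h\}$. For $b\in\R\cup\{-\infty\}$ let $D_b=\bigcup_{h>b}B_h$, so that $D:=D_0$ is the open unit disc and $D_{-\infty}$ is the affine line. Two groups are attached to $D_b$, namely
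\[
W_b=\Big\{1+\sum_{n\ge1}a_nz^n\ :\ v(a_n)+nb\ge0\Big\}\qquad\text{and}\qquad \Pi_b=\Pic(D_b).
\]
Both are trivial when $b=-\infty$. The group $W_0=1+z\OO_C[[z]]$ is the group of big Witt vectors of $\OO_C$. By a theorem of Lazard \cite{Laz}, the group $\Pi_0$ vanishes if and only if $C$ is spherically complete; in particular it is nonzero over $\Cp$. One has $H^1(D,\Z_p(1))=W_0$ and $H^2(D,\Z_p(1))=\Pi_0$. The cohomology of $D$ was studied by Colmez, Dospinescu and Nizio{\l} in \cite[Appendix A]{CDN1}, where it is proved that $\Pi_0$ is torsion-free.

\subsubsection{Higher dimension}
The problem we address is to determine the groups $H^i(D^d,\Z_p)$ for $d\ge2$ and to decide whether they contain torsion. The case $d=1$ does not settle this formally, since the K\"unneth formula fails. For instance, the Kummer class of $1+x_1x_2$ on $D^2$ is not a sum of classes coming from the two factors.

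It is natural to treat a larger class of spaces. Let $T$ be the analytic torus with coordinates $x_1,\dots,x_r$. A \emph{rational polytope} $Q\subset\R^r$ is the convex hull of a nonempty finite subset of $\Q^r$. The condition $(v(x_1),\dots,v(x_r))\in Q$ defines an affinoid $X_Q\subset T$. If $P\subseteq\R^r$ is open, or is a finite union of rational polytopes, we let $X_P$ be the union of the $X_Q$ with $Q\subseteq P$.

\subsection{A summary of the results}\label{sec intro results}

Fix $r,e\ge0$ and put $d=r+e$. Let $\Prim$ be the set of primitive vectors in $\Z^r\times\N^e$, that is, of vectors whose coordinates have greatest common divisor $1$. For $m\in\Prim$, let $M_m\subseteq\Z^d$ be the subgroup generated by the first $r$ basis vectors and by those whose coefficient in $m$ is nonzero. Its elements are the exponents of the monomials which are invertible wherever $x^m$ is. We set
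\[
L_m=M_m/\Z m ,
\]
which is a free abelian group of rank at most $d-1$. Negative exterior powers are understood to be zero.

\begin{thm}\label{thm main}
Let $P\subseteq\R^r$ be a nonempty open convex set and let $X=X_P\times D^e$. For $m=(m',m'')\in\Prim$, put $b(m)=\inf_{u\in P}\langle m',u\rangle$.
\begin{enumerate}[(a)]
\item For each $i\ge0$ there is a canonical exact sequence
\[
0\to\prod_{m\in\Prim}\Pi_{b(m)}(1)\otimes\ext^{i-2}L_m\to H^i(X,\Z_p(i))\to\ext^i\Z_p^r\ \oplus\prod_{m\in\Prim}W_{b(m)}\otimes\ext^{i-1}L_m\to0,
\]
which splits as a sequence of $\Z_p$-modules. The term on the left consists of the classes which vanish on every quasi-compact open subset of $X$.
\item The group $H^i(X,\Z_p)$ is torsion-free, and $H^i(X,\Z/p^n)=H^i(X,\Z_p)/p^n$, for all $i$ and $n$.
\end{enumerate}
\end{thm}

Taking $r=0$ solves the problem stated above.

\begin{cor}\label{cor polydisc}
Let $d\ge1$. For a primitive vector $m\in\N^d$, let $s(m)$ be the number of its nonzero coordinates. For every $i\ge1$ there is an isomorphism of torsion-free $\Z_p$-modules
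\[
H^i(D^d,\Z_p)\ \cong\ \prod_m\Big(W_0^{\binom{s(m)-1}{i-1}}\times\Pi_0^{\binom{s(m)-1}{i-2}}\Big).
\]
If $C=\Cp$, then $H^{d+1}(D^d,\Z_p)$ is a countably infinite product of copies of $\Z_p$.
\end{cor}

Our next result decides, for compact polyhedra, exactly how far convexity can be relaxed.

\begin{dfn}\label{dfn tight}
A finite union $P\subset\R^r$ of rational polytopes is \emph{$p$-tight} if the following conditions hold:
\begin{enumerate}[(i)]
\item the group $H_*(P,\Z)$ has no $p$-torsion; and
\item the map $H_*(P\cap H,\F_p)\to H_*(P,\F_p)$ is injective for every closed rational half-space $H$.
\end{enumerate}
\end{dfn}

Condition (ii) is Kuiper's notion of tightness \cite{Kui}, tested on rational half-spaces.

\begin{thm}\label{thm tight}
Let $r\ge1$, and let $P\subset\R^r$ be a nonempty finite union of rational polytopes. Then $H^*(X_P,\Z_p)$ is torsion-free if and only if $P$ is $p$-tight.
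\end{thm}

The cohomology of $X_P$ is computed for every such $P$ in Proposition \ref{prop polyhedra}. Finally, one might expect the torsion-freeness of $\Pi_0$ to be a general property of non-proper curves. It fails already for a Zariski open subset of the disc.

\begin{thm}\label{thm curve}
Let $C=\Cp$. There is a set $Z\subset D(C)$, meeting each $B_h$ with $h>0$ in finitely many points, such that the smooth Stein curve $X=D\smallsetminus Z$ carries a line bundle of order $p$ whose Chern class in $H^2(X,\mu_p)$ is nonzero. Consequently $H^2(X,\Z_p(1))$ has $p$-torsion, and some $\mu_p$-torsor on $X$ does not lift to a $\Z_p(1)$-torsor.
\end{thm}

\subsection{Comparison with earlier work}\label{sec intro comparison}

The closest earlier result is the one-dimensional theorem of Colmez, Dospinescu and Nizio{\l} \cite[Proposition A.3]{CDN1}. It is an ingredient of Theorem \ref{thm main}(b). We need it for discs of arbitrary real depth $b$, so we include a short proof (Proposition \ref{prop pic}), but the result is theirs.

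In higher dimension, the pro-\'etale cohomology with $\Q_p$-coefficients of affine space and of the open polydisc was expressed in terms of differential forms by Colmez and Nizio{\l} \cite{CN}; for affine space see also Le Bras \cite{LB}. That theory inverts $p$ on each affinoid, and it sees neither torsion nor the groups $\Pi_b$. Integrally, the cohomology of Drinfeld's symmetric spaces was computed in \cite{CDN2} by means of their semistable models. Bosco \cite{Bos} showed that for the generic fiber of an affine smooth formal scheme the torsion is finite and depends only on the special fiber, and he proposed conjectures for a wider class of spaces. Related computations are those of Elmanto and Riggenbach \cite{ER} on the $K$-theory of the closed disc and of Gilles and Junger \cite{GJ} on the $\mathbb{G}_m$-cohomology of Stein spaces. To our knowledge, the groups $H^i(D^d,\Z_p)$ had not been determined in all degrees for any $d\ge2$, nor shown to be torsion-free.

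Several of our tools come from elsewhere. The toric perfectoid cover is due to Faltings and Scholze \cite{Sch}. The description of $p$-adic cohomology by symbols goes back to Bloch and Kato \cite{BK}, and decompositions indexed by monomials are familiar from the topological cyclic homology of polynomial algebras. In \S\ref{sec discs approx} we approximate a function by a $p$th power so that the remainder essentially involves only exponents prime to $p$. This technique comes from work on the stable reduction of covers of degree $p$ by Coleman \cite{Col}, Matignon \cite{Mat}, and Fiore and Yelton \cite{FY}. The last of these, for $p=2$, use a single such decomposition on all discs with a given center, as we do.

\subsection{Outline}\label{sec intro outline}

In \S\ref{sec discs} we study how Kummer classes behave as the radius of a disc varies. In \S\ref{sec affinoids} we decompose the cohomology of a toric affinoid into contributions from discs, one for each primitive monomial. This decomposition (Theorem \ref{thm affinoid}) is the central step. We pass to the limit in \S\ref{sec open} to prove Theorem \ref{thm main}, and we glue in \S\ref{sec polyhedra} to prove Theorem \ref{thm tight}. The curve of Theorem \ref{thm curve} is constructed in \S\ref{sec curve}.

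\subsection{Notation and conventions}\label{sec intro notation}

Rigid spaces are viewed as adic spaces, and their cohomology is \'etale cohomology \cite{Hub}. We write $\N=\{0,1,2,\dots\}$ and $I_t=\{a\in C: v(a)>t\}$. The Kummer class of a unit $f$ is denoted by $\kappa(f)$. For a multiplicative group $U$ we write $U/p^n$ for $U/U^{p^n}$. For a tower $A_1\leftarrow A_2\leftarrow\cdots$, the groups $\lim A_k$ and $\limone A_k$ are the kernel and cokernel of the map $(a_k)\mapsto(a_k-a_{k+1})$ on $\prod A_k$.

We use the following standard facts on derived $p$-completeness \cite[Tag 091N]{SP}. The groups $H^i(X,\Z_p)$ are derived $p$-complete. So are $\lim$ and $\limone$ of a tower of groups each of which is killed by a power of $p$. A torsion-free derived $p$-complete module is the $p$-adic completion of a free $\Z_p$-module.

\section{Kummer classes on concentric discs}\label{sec discs}

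This section collects what we need in one variable. In \S\ref{sec discs roots} we compare Kummer classes on closed discs of different radii, and in \S\ref{sec discs approx} we study the group $\Pi_b$.

\subsection{Units and their roots}\label{sec discs roots}

The ring $\OO(B_h)$ carries the multiplicative Gauss valuation $v_h(\sum a_nz^n)=\min_n(v(a_n)+nh)$. Its unit group is $C^\times\times U_h$, where
\[
U_h=\{u\in\OO(B_h):\ u(0)=1,\ v_h(u-1)>0\}.
\]
The group $U_h$ is a torsion-free $\Z_p$-module. Since $\Pic(B_h)=0$, Kummer theory gives $H^1(B_h,\mu_{p^n})=U_h/p^n$.

\begin{lemma}\label{lemma threshold}
Let $u\in U_h$, $h'\ge h$ and $n,N\ge1$.
\begin{enumerate}[(a)]
\item If $v_h(u-1)>n+\frac1{p-1}$, then $u$ is a $p^n$th power in $U_h$.
\item If $u\equiv1\pmod{z^N}$, then $v_{h'}(u-1)>N(h'-h)$.
\item If $h'-h\ge n+\frac1{p-1}$, then the map $U_h/p^n\to U_{h'}/p^n$ is zero.
\end{enumerate}
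\end{lemma}

\begin{proof}
In (a) a root is given by $\exp(p^{-n}\log u)$. Part (b) is checked term by term, and (c) follows from (a) and from (b) with $N=1$.
\end{proof}

For the rest of the section, fix $b\in\R\cup\{-\infty\}$ and a strictly decreasing sequence of rational numbers $h_k$ tending to $b$. Then
\[
W_b=\lim U_{h_k}\qquad\text{and}\qquad\Pi_b=\limone U_{h_k},
\]
the second equality because line bundles are trivial on each $B_{h_k}$. If $b=-\infty$ and $g_k\in U_{h_k}$, then the products $u_j=\prod_{k\ge j}g_k$ converge by Lemma \ref{lemma threshold}(b). As $g_j=u_j/u_{j+1}$, this confirms that $\Pi_{-\infty}=0$.

\begin{prop}\label{prop diagonal}
The natural maps $W_b\to\lim U_{h_k}/p^k$ and $\Pi_b\to\limone U_{h_k}/p^k$ are isomorphisms.
\end{prop}

\begin{proof}
The kernel of $(U_{h_k})_k\to(U_{h_k}/p^k)_k$ is isomorphic to the tower $(U_{h_k})_k$ with transition maps $u\mapsto u^p$. We must show that $\lim$ and $\limone$ of this tower vanish.

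Fix $j$. For $k>j$ and $u\in U_{h_k}$ we have $v_{h_j}(u-1)>h_j-h_{j+1}>0$. Moreover $v_{h_j}(u-1)\ge\delta>0$ implies $v_{h_j}(u^p-1)\ge\min(p\delta,1+\delta)$. Hence, for any sequence $u_k\in U_{h_k}$, the powers $u_k^{p^{k-j}}$ tend to $1$ in $U_{h_j}$. This shows that $\lim$ vanishes. It also shows that for any $g_k\in U_{h_k}$ the product $u_j=\prod_{k\ge j}g_k^{p^{k-j}}$ converges. Since $u_j/u_{j+1}^p=g_j$, the group $\limone$ vanishes too.
\end{proof}

\subsection{Approximate \texorpdfstring{$p$}{p}th roots}\label{sec discs approx}

In this subsection $b$ is finite.

\begin{lemma}\label{lemma small}
Let $g_k\in U_{h_k}$, and suppose that there is $\delta>0$ with $v_{h_k}(g_k-1)\ge\delta$ for all $k$. Then the class of $(g_k)$ in $\Pi_b$ is trivial.
\end{lemma}

\begin{proof}
Put $N_k=\lfloor\delta/(h_k-b)\rfloor$, so that $N_k\to\infty$, and let $w_k$ be the sum of the terms of $g_k$ of degree at most $N_k$. A nonconstant term $a_nz^n$ of $w_k$ satisfies $v(a_n)+nb\ge\delta-n(h_k-b)\ge0$, so $w_k\in W_b$. We have $g_k/w_k\equiv1\pmod{z^{N_k+1}}$, so by Lemma \ref{lemma threshold}(b) these quotients tend to $1$ in each $U_{h_j}$. The elements
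\[
u_j=\prod_{k\ge j}(g_k/w_k)\cdot\prod_{k<j}w_k^{-1}\in U_{h_j}
\]
then satisfy $u_j/u_{j+1}=g_j$.
\end{proof}

\begin{dfn}
An \emph{approximate root} of $f=\sum a_nz^n\in U_h$ is a series $q=1+\sum_{n\ge1}c_nz^n$ with $c_n^p=a_{pn}$ for all $n\geq 1$.
\end{dfn}

An approximate root exists and lies in $U_h$. The definition does not involve $h$, so the same $q$ serves on every smaller disc.

\begin{lemma}\label{lemma approx}
Let $f,g\in U_h$, and let $q$ and $\tilde q$ be approximate roots of $f$ and $fg^p$ respectively. Then $v_h(\tilde q-qg)\ge1/p$.
\end{lemma}

\begin{proof}
We compute modulo $p$ in the ring $\{v_h\ge0\}$. Let $\psi$ be the operator which keeps only the terms of degree divisible by $p$. It preserves this ring, is linear over series in $z^p$, and satisfies $q^p\equiv\psi(f)$. Since $g^p$ is congruent to a series in $z^p$, we get
\[
\tilde q^{\,p}\equiv\psi(fg^p)\equiv\psi(f)g^p\equiv(qg)^p .
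\]
Thus $(\tilde q-qg)^p\equiv0$, and we conclude because $v_h$ is multiplicative.
\end{proof}

\begin{prop}[cf.\ {\cite[Proposition A.3]{CDN1}}]\label{prop pic}
The $\Z_p$-module $\Pi_b$ is torsion-free.
\end{prop}

\begin{proof}
Suppose that the class of $(g_k)$ is killed by $p$, so that $f_k=f_{k+1}g_k^p$ for some $f_k\in U_{h_k}$. Let $q_k$ be an approximate root of $f_k$. The elements $g_k'=g_kq_{k+1}/q_k$ define the same class as the $g_k$, and Lemma \ref{lemma approx} gives $v_{h_k}(g_k'-1)\ge1/p$. The class is therefore trivial by Lemma \ref{lemma small}.
\end{proof}

\begin{cor}\label{cor Cp}
If $C=\Cp$, then $\Pi_0\cong\Z_p^{\N}$.
\end{cor}

\begin{proof}
By Propositions \ref{prop diagonal} and \ref{prop pic}, both groups are completions of free modules. It therefore suffices to show that $\Pi_0/p$ has the cardinality of the continuum. The upper bound is clear.

Take $h_1<1$. The coefficient of $z$ gives surjections $U_{h_k}\to I_{-h_k}$, and hence a surjection of $\Pi_0$ onto $\limone I_{-h_k}$. This group is killed by $p$, because multiplication by $p$ on the tower factors through the constant tower $\OO_C$. It is also the quotient of $\lim C/I_{-h_k}$, which has the cardinality of the continuum, by the countable group $C/\OO_C$.
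\end{proof}

\section{The cohomology of toric affinoids}\label{sec affinoids}

We now show that the cohomology of a toric affinoid is assembled from that of closed discs. In \S\ref{sec affinoids cover} we compute with $\F_p$-coefficients on a perfectoid cover. In \S\ref{sec affinoids symbols} we express the result by symbols, a form in which it extends to $\Z/p^n$-coefficients and to products with discs.

\subsection{The perfectoid cover}\label{sec affinoids cover}

Let $Q\subset\R^r$ be a rational polytope, and put $h_Q(m)=\min_{u\in Q}\langle m,u\rangle$. The ring $\OO(X_Q)$ consists of the series $\sum_{m\in\Z^r}a_mx^m$ with $v(a_m)+h_Q(m)\to\infty$, and its spectral valuation is the minimum of these numbers \cite[\S4]{Gub}.

Adjoining all $p$-power roots of the coordinates gives a tower of finite \'etale covers of $X_Q$ with group $\Gamma=\Z_p(1)^r$. The completed colimit of their rings has the same description as $\OO(X_Q)$, with exponents $m\in\Z[1/p]^r$. Modulo $p$, its subring of power-bounded elements is free over $\OO_C/p$ on the monomials $p^{-h_Q(m)}x^m$, for a compatible choice of rational powers of $p$. Frobenius permutes these monomials. Hence this ring defines an affinoid perfectoid space $\widetilde X_Q$, and its tilt $R$ is the ring of the same series with coefficients in $C^\flat$.

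We fix a generator $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in C^\flat$ of $\Z_p(1)$ and use it to suppress twists. Then $\gamma\in\Gamma$ multiplies $x^m\in R$ by $\varepsilon^{\langle m,\gamma\rangle}$. For $m\in\Z[1/p]^r$, and for primitive $m\in\Z^r$ respectively, we define discrete $\Gamma$-modules
\[
E_m=C^\flat x^m\big/\{ax^m:\ v(a)+h_Q(m)>0\}\qquad\text{and}\qquad V_m=\bigoplus_{n\ge1,\ p\nmid n}E_{nm}.
\]

We use three results of Scholze \cite[Theorem 7.12, Proposition 7.13, Corollary 7.18]{Sch}. Tilting preserves the \'etale site. The structure sheaf of an affinoid perfectoid space has no higher \'etale cohomology. The cohomology of $\widetilde X_Q$ is the colimit of that of the finite layers of the tower. The last result yields a multiplicative spectral sequence
\begin{equation}\label{eq HS}
H^a(\Gamma,H^c(\widetilde X_Q,\F_p))\ \Longrightarrow\ H^{a+c}(X_Q,\F_p).
\end{equation}
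Its bottom row is $H^*(\Gamma,\F_p)=\ext^*\F_p^r$, and the edge map sends $m$ to $\kappa(x^m)$.

\begin{lemma}\label{lemma cover}
We have the following.
\begin{enumerate}[(a)]
\item The group $H^c(\widetilde X_Q,\F_p)$ is $\F_p$ for $c=0$, is $\bigoplus_{m\text{ primitive}}V_m$ for $c=1$, and is zero for $c\ge2$.
\item For $m$ primitive, cup product induces isomorphisms $V_m^\Gamma\otimes\ext^a(\Z^r/\Z m)\cong H^a(\Gamma,V_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Artin--Schreier sequence, the cohomology in (a) is that of the complex $\varphi-1:R\to R$, where $\varphi$ is Frobenius. The map $\varphi-1$ is bijective on the group $R^{\circ\circ}$ of topologically nilpotent elements. We may therefore replace $R$ with
\[
R/R^{\circ\circ}=\bigoplus_{m\in\Z[1/p]^r}E_m .
\]
On $E_0$ the map $\varphi-1$ is surjective with kernel $\F_p$. The other summands are permuted freely by the bijections $\varphi:E_m\to E_{pm}$. On their sum, $\varphi-1$ is thus injective, and its cokernel has one summand for each orbit. Each orbit contains exactly one exponent $nm$ with $m$ primitive, $n\geq 1$ and $p\nmid n$. This proves (a).

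For (b), write $\Gamma=\Z_p\gamma\times\Gamma_m$, where $\langle m,\gamma\rangle=1$ and $\Gamma_m$ is the kernel of $m$. The operator $\gamma-1$ acts on $E_{nm}$ by the nonzero scalar $\varepsilon^n-1$ of the field $C^\flat$, so it is surjective. Hence $\RG(\Z_p\gamma,V_m)$ is concentrated in degree $0$. The group $\Gamma_m$ acts trivially on $V_m$, and $H^*(\Gamma_m,\F_p)=\ext^*(\Z^r/\Z m)/p$. Part (b) follows.
\end{proof}

Let $A_h$ be the circle $\{v(z)=h\}$. It is the intersection of $B_h$ with the disc $B_h'=\{v(z^{-1})\ge-h\}$, and these two discs cover $\PP^1$.

\begin{lemma}\label{lemma disc}
We have the following.
\begin{enumerate}[(a)]
\item The Mayer--Vietoris boundary of $\kappa(z)\in H^1(A_h,\F_p)$ generates $H^2(\PP^1,\F_p)$.
\item We have $H^i(B_h,\Z/p^n)=0$ for $i\ge2$.
\item For $m$ primitive, pullback along $x^m:\widetilde X_Q\to B_{h_Q(m)}$ maps $H^1(B_{h_Q(m)},\F_p)$ isomorphically onto $V_m^\Gamma$.
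\end{enumerate}
\end{lemma}

\begin{proof}
All coefficients in this proof are $\F_p$. Apply (\ref{eq HS}) and Lemma \ref{lemma cover} to $A_h$, for which $\Gamma=\Z_p$. We find that $H^i(A_h)=0$ for $i\ge2$ and that
\begin{equation}\label{eq circle}
H^1(A_h)/\F_p\kappa(z)\ \cong\ V_1^\Gamma\oplus V_{-1}^\Gamma .
\end{equation}
The Mayer--Vietoris sequence reads
\[
0\to H^1(B_h)\oplus H^1(B_h')\to H^1(A_h)\to H^2(\PP^1)=\F_p\to H^2(B_h)\oplus H^2(B'_h)\to0 .
\]
Every unit on $A_h$ has a dominant term. Its degree is $0$ for a unit on either disc and is divisible by $p$ for a $p$th power. So $\kappa(z)$ does not come from the discs, which proves (a). Part (b) follows for $n=1$ from this sequence and its continuation, and in general by induction on $n$.

We also see that $H^1(B_h)\oplus H^1(B_h')$ maps isomorphically onto the right side of (\ref{eq circle}). Let $\widetilde B_h$ be the affinoid perfectoid space defined by the series in $z$ with exponents in $\Z[1/p]_{\ge0}$. The proof of Lemma \ref{lemma cover}(a) gives $H^1(\widetilde B_h)=V_1$. The map $\widetilde A_h\to B_h$ factors through $\widetilde B_h$, so $H^1(B_h)$ maps into $V_1^\Gamma$. Likewise $H^1(B_h')$ maps into $V_{-1}^\Gamma$. Therefore $H^1(B_h)\to V_1^\Gamma$ is an isomorphism. Finally, for $h=h_Q(m)$, the map in (c) factors through $\widetilde B_h$, and the substitution $z\mapsto x^m$ identifies $V_1$ with $V_m$ and $V_1^\Gamma$ with $V_m^\Gamma$.
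\end{proof}

\subsection{Decomposition by symbols}\label{sec affinoids symbols}

Let $Y=X_Q\times B_{s_1}\times\dots\times B_{s_e}$, with coordinates $x_1,\dots,x_d$, and let $\Lambda=\Z/p^n$. For $m=(m',m'')\in\Prim$ put
\[
h_Y(m)=h_Q(m')+\textstyle\sum_j m_j''s_j .
\]
The monomial $x^m$ maps $Y$ to $B_{h_Y(m)}$. Let $\jmath:Y_m\to Y$ be the open subset where it does not vanish. The cohomology ring of an algebraic torus is the exterior algebra on the Kummer classes of the coordinates. By pullback, each $\omega\in\ext^aM_m$ thus defines a class $\kappa(\omega)\in H^a(Y_m,\Lambda(a))$.

Write $\jmath$ also for the inclusion of $B_h\smallsetminus\{0\}$ in $B_h$. Since $H^0(B_h,\Lambda)\to H^0(\{0\},\Lambda)$ is an isomorphism, we have $H^i(B_h,\jmath_!\Lambda)=H^i(B_h,\Lambda)$ for $i\ge1$. An element $u\in U_{h_Y(m)}$ therefore defines, by pullback along $x^m$, a class in $H^1(Y,\jmath_!\Lambda(1))$.

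\begin{dfn}
For $u\in U_{h_Y(m)}$ and $\omega\in\ext^{i-1}M_m$, the \emph{symbol} $\{u,\omega\}_m\in H^i(Y,\Lambda(i))$ is obtained by multiplying this class by $\kappa(\omega)$, which gives an element of $H^i(Y,\jmath_!\Lambda(i))$, and then applying $\jmath_!\Lambda\to\Lambda$.
\end{dfn}

On $Y_m$ the symbol is the cup product $\kappa(u(x^m))\cup\kappa(\omega)$, and its restriction to $\{x^m=0\}$ is zero. It vanishes when $\omega$ is a multiple of $m$ in the exterior algebra, because $H^2(B_h,\jmath_!\Lambda)=0$ by Lemma \ref{lemma disc}(b). It thus depends only on the image of $\omega$ in $\ext^{i-1}L_m$. Define the torsion-free group
\[
G^i(Y)=\ext^i\Z^r\ \oplus\ \bigoplus_{m\in\Prim}U_{h_Y(m)}\otimes\ext^{i-1}L_m .
\]
The classes $\kappa(\omega)$ and the symbols give a homomorphism $\Phi:G^i(Y)/p^n\to H^i(Y,\Lambda(i))$. It is compatible with change of $n$ and with restriction to smaller affinoids of the same kind.

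\begin{thm}\label{thm affinoid}
The map $\Phi:G^i(Y)/p^n\to H^i(Y,\Z/p^n(i))$ is an isomorphism for all $i$ and $n$.
\end{thm}

\begin{proof}
Suppose first that $n=1$ and $e=0$. By Lemma \ref{lemma cover}, the spectral sequence (\ref{eq HS}) has two rows. The upper row is generated, as a module over the lower one, by the groups $V_m^\Gamma$. By Lemma \ref{lemma disc}(c) their elements come from $H^1(Y,\F_p)$, so they are permanent cycles. The spectral sequence therefore degenerates, and we obtain exact sequences
\[
0\to\ext^i\F_p^r\to H^i(Y,\F_p)\to\bigoplus_mV_m^\Gamma\otimes\ext^{i-1}L_m\to0 .
\]
The map $\Phi$ sends the first summand of $G^i(Y)/p$ isomorphically onto the subgroup. By multiplicativity and Lemma \ref{lemma disc}(c), it sends the sum of the other summands isomorphically onto the quotient.

Next we keep $n=1$ and argue by induction on $e$, for all $r$ at once. Write $Y=Y_0\times B_s$, with last coordinate $z$, and put $Y'=Y_0\times B_s'$ and $Y''=Y_0\times A_s$. The theorem holds for $Y_0$ and for $Y''$, since both have $e-1$ disc factors. Let $\widetilde H^i(Y)$ and $\widetilde H^i(Y')$ be the kernels of restriction to $z=0$ and $z=\infty$, so that $H^i(Y)=H^i(Y_0)\oplus\widetilde H^i(Y)$ and similarly for $Y'$.

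Higher direct images of torsion sheaves under proper morphisms of schemes commute with analytification \cite[Theorem 3.7.2]{Hub}. Hence $H^*(Y_0\times\PP^1)$ is free over $H^*(Y_0)$ on $1$ and a generator of $H^2(\PP^1)$. By Lemma \ref{lemma disc}(a), the Mayer--Vietoris sequence for $Y_0\times\PP^1=Y\cup Y'$ now gives
\begin{equation}\label{eq MV}
H^i(Y'')=\big(H^i(Y_0)\oplus H^{i-1}(Y_0)\cup\kappa(z)\big)\ \oplus\ \widetilde H^i(Y)\ \oplus\ \widetilde H^i(Y').
\end{equation}
On the other side, sorting the vectors $m$ by the sign of the exponent of $z$ gives
\[
G^i(Y'')=\big(G^i(Y_0)\oplus G^{i-1}(Y_0)\big)\oplus G_+\oplus G_-,
\]
together with $G^i(Y)=G^i(Y_0)\oplus G_+$ and $G^i(Y')=G^i(Y_0)\oplus G_-$. Indeed, when that exponent is positive, both $h(m)$ and $L_m$ are the same for $Y$ as for $Y''$, and likewise for $Y'$ when it is negative. The symbols coming from $G_+$ vanish along $z=0$, so they lie in $\widetilde H^i(Y)$. Those coming from $G_-$ lie in $\widetilde H^i(Y')$. The isomorphism $\Phi$ for $Y''$ thus respects the three summands in (\ref{eq MV}). It follows that $G_+/p\to\widetilde H^i(Y)$ is an isomorphism, which proves the theorem for $Y$.

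Finally we argue by induction on $n$. If the theorem holds for $n$, then $H^i(Y,\Z/p^{n+1})\to H^i(Y,\Z/p^n)$ is surjective for every $i$. The sequence $0\to\Z/p\to\Z/p^{n+1}\to\Z/p^n\to0$ then gives short exact sequences in cohomology. It also remains exact after tensoring with the torsion-free group $G^i(Y)$, and we conclude by the five lemma.
\end{proof}

\section{Open convex domains}\label{sec open}

We now pass from affinoids to their increasing unions. The point is that shrinking an affinoid slightly kills all but finitely many of the summands in Theorem \ref{thm affinoid}.

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm main}]
Write $P$ as a union of rational polytopes $Q_k$, each contained in the interior of the next. Put $Y_k=X_{Q_k}\times B_{1/k}^e$ and $h_k=h_{Y_k}$. There are constants $c_k>0$ such that
\begin{equation}\label{eq gap}
h_k(m)-h_{k+1}(m)\ge c_k\|m\|\qquad\text{for all }m\in\Prim .
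\end{equation}
In particular, for fixed $m$ the sequence $h_k(m)$ decreases strictly, and its limit is $b(m)$.

The $Y_k$ form an increasing open cover of $X$. Passing to the diagonal in a double limit, we get $\RG(X,\Z_p(i))=R\lim_k\RG(Y_k,\Z/p^k(i))$. By Theorem \ref{thm affinoid}, the Milnor sequence of this limit is
\begin{equation}\label{eq milnor}
0\to\big(\limone G^{i-1}(Y_k)/p^k\big)(1)\to H^i(X,\Z_p(i))\to\lim G^i(Y_k)/p^k\to0 .
\end{equation}
The summands $\ext^i\Z^r/p^k$ have limit $\ext^i\Z_p^r$ and trivial $\limone$. For the others, put $A_{m,k}=U_{h_k(m)}/p^k\otimes\ext^{i-1}L_m$. By (\ref{eq gap}) and Lemma \ref{lemma threshold}(c), for each $k$ the map $A_{m,k+1}\to A_{m,k}$ is zero for all but finitely many $m$. The cokernel of the inclusion of towers
\[
\bigoplus_mA_{m,k}\ \hookrightarrow\ \prod_mA_{m,k}
\]
therefore has zero transition maps, so the two towers have the same $\lim$ and $\limone$. Both functors commute with products. Proposition \ref{prop diagonal} now gives
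\[
\lim\bigoplus_mA_{m,k}=\prod_mW_{b(m)}\otimes\ext^{i-1}L_m,\qquad
\limone\bigoplus_mA_{m,k}=\prod_m\Pi_{b(m)}\otimes\ext^{i-1}L_m .
\]
Substituting into (\ref{eq milnor}) yields the exact sequence in (a). Any two exhaustions are cofinal in one another, so the sequence does not depend on our choice.

Theorem \ref{thm affinoid} also shows that the towers $(H^i(Y_k,\Z/p^n))_n$ have surjective transition maps, so that $H^i(Y_k,\Z_p)=\lim_nH^i(Y_k,\Z/p^n)$. The right-hand term of (\ref{eq milnor}) is thus $\lim_kH^i(Y_k,\Z_p(i))$. As every quasi-compact open subset lies in some $Y_k$, the left-hand term is as described.

The groups $W_b$ are torsion-free, and so are the groups $\Pi_b$ by Proposition \ref{prop pic}. Hence all three terms of (\ref{eq milnor}) are torsion-free. They are derived $p$-complete, so they are completions of free modules, and we split the sequence by lifting a topological basis of the quotient. The last claim of (b) follows from the exact sequence
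\[
0\to H^i(X,\Z_p)/p^n\to H^i(X,\Z/p^n)\to H^{i+1}(X,\Z_p)[p^n]\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor polydisc}]
When $r=0$ we have $b(m)=0$, and $L_m$ has rank $s(m)-1$. The last assertion follows from Corollary \ref{cor Cp}.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $X=D^2$. The primitive vectors are $(1,0)$, $(0,1)$, and the elements of the set $\Prim^+$ of pairs of coprime positive integers. The cohomology vanishes above degree $3$, and
\[
H^1\cong\prod_{\Prim}W_0,\qquad H^2\cong\prod_{\Prim^+}W_0\times\prod_{\Prim}\Pi_0,\qquad H^3\cong\prod_{\Prim^+}\Pi_0 .
\]
The first formula reflects the unique factorization of a series in $\OO_C[[x_1,x_2]]$ with constant term $1$ as $\prod_mw_m(x^m)$. The factor $W_0$ of $H^2$ indexed by $(1,1)$ is represented on each affinoid by the symbols $\kappa(w(x_1x_2))\cup\kappa(x_1)$, extended across the axes.
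\end{ex}

\begin{ex}
Let $\pi\in C$ with $0<v(\pi)<\infty$. The space
\[
X=\{(x_0,\dots,x_d)\in D^{d+1}:\ x_0x_1\cdots x_r=\pi\}
\]
is the tube of the origin in the standard semistable model. Eliminating $x_0$ identifies it with $X_P\times D^{d-r}$, where $P$ is the open simplex $\{u_j>0,\ \sum u_j<v(\pi)\}$. Theorem \ref{thm main} applies with $b(m)=v(\pi)\min(0,m_1,\dots,m_r)$. In particular these tubes have torsion-free cohomology.
\end{ex}

\section{Polyhedra which are not convex}\label{sec polyhedra}

Throughout this section $r\ge1$, $e=0$, and $P=Q_1\cup\dots\cup Q_s$ is a union of rational polytopes. We suppress Tate twists. We compute $\RG(X_P,\Z_p)$ in \S\ref{sec polyhedra gluing} and locate its torsion in \S\ref{sec polyhedra torsion}.

\subsection{Gluing the decomposition}\label{sec polyhedra gluing}

Let $J$ range over the nonempty subsets of $\{1,\dots,s\}$ for which $Q_J=\bigcap_{j\in J}Q_j$ is nonempty. Let $\check C$ be the \v{C}ech complex with one copy of $\Z_p$ in degree $|J|-1$ for each $J$. It computes $H^*(P,\Z_p)$. For $m\in\Prim$, let $K_m$ be the \v{C}ech complex with the term $U_{h_{Q_J}(m)}$ in place of $\Z_p$, the maps being restrictions.

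\begin{prop}\label{prop polyhedra}
The complex $\RG(X_P,\Z_p)$ is quasi-isomorphic to the termwise $p$-adic completion of
\[
\mathcal E=\bigoplus_{a}\check C\otimes\ext^a\Z^r[-a]\ \oplus\ \bigoplus_{m\in\Prim}\bigoplus_aK_m\otimes\ext^aL_m[-a-1].
\]
\end{prop}

\begin{proof}
We lift $\Phi$ to the level of complexes. Following Jannsen \cite{Jan}, we view $\RG(-,\Z_p)$ as the derived functor of $\lim_n\Gamma$ on the category of towers $(\mathcal F_n)$ in which $\mathcal F_n$ is an \'etale sheaf of $\Z/p^n$-modules. We write $\Gamma$ for $\lim_n\Gamma$.

Let $\mathcal I$ be an injective resolution of $(\Z/p^n)_n$ on $T$, and let $\mathcal I'$ be an injective resolution of $(\jmath_!\Z/p^n)_n$ on the affine line. The pullback of $\mathcal I'$ along $x^m$ is a resolution of $(\Z/p^n)_n$, so it admits a chain map to $\mathcal I$ extending the identity. Multiplication by $\kappa(\omega)$, for $\omega\in\ext^a\Z^r$, is represented by a chain map $\mathcal I\to\mathcal I[a]$. We choose these maps once and for all, for $\omega$ running through a basis of $\ext^a\Z^r$ and through lifts of a basis of each $\ext^aL_m$. For every rational polytope $Q$ they define a chain map
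\[
\bigoplus_a\ext^a\Z_p^r[-a]\ \oplus\ \bigoplus_{m,a}\Gamma(B_{h_Q(m)},\mathcal I')\otimes\ext^aL_m[-a]\ \longrightarrow\ \Gamma(X_Q,\mathcal I),
\]
and these maps commute with restriction to smaller polytopes. After derived reduction modulo $p$ they induce $\Phi$ up to sign, so they become quasi-isomorphisms by Theorem \ref{thm affinoid}.

Now form the total \v{C}ech complexes for the finite cover of $X_P$ by the $X_{Q_j}$. The target becomes $\RG(X_P,\Z_p)$. It is derived $p$-complete, so it is the derived completion of the source. By Lemma \ref{lemma disc}(b), the only cohomology group of $\Gamma(B_h,\mathcal I')$ is $\widehat U_h=\lim_nU_h/p^n$, in degree $1$. The source is thus quasi-isomorphic to $\mathcal E$ with each $K_m$ replaced by its completion, and it has the same derived completion as $\mathcal E$. Since $\mathcal E$ is a bounded complex of torsion-free modules, its derived completion is its termwise completion.
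\end{proof}

\subsection{Torsion and tightness}\label{sec polyhedra torsion}

Fix $m\in\Prim$ and put $P_{\le t}=\{u\in P:\langle m,u\rangle\le t\}$. Consider the additive category of finite free $\Z_p$-modules $F=\bigoplus_{t\in\Q}F_t$ graded by \emph{weights}, whose morphisms are the linear maps sending each $F_t$ into $\bigoplus_{t'\ge t}F'_{t'}$. Giving the basis vector indexed by $J$ the weight $h_{Q_J}(m)$ makes $\check C$ a complex in this category.

Any system $A$ of $\Z_p$-modules $A_t$, with compatible maps $A_t\to A_{t'}$ for $t\le t'$, defines an additive functor $F\mapsto F\otimes A=\bigoplus_tF_t\otimes_{\Z_p}A_t$. In particular $K_m=\check C\otimes U$. The functor $F\mapsto F/F_{>t}$ is also of this form. The complex $\check C/\check C_{>t}$ computes the cohomology of $P_{\le t}$, because $Q_J$ meets $P_{\le t}$ exactly when $h_{Q_J}(m)\le t$.

If the differential of such a complex has a unit coefficient between two basis vectors of the same weight, Gaussian elimination removes both vectors without changing the homotopy type. Repeating this, we find a complex $(F,\partial)$, homotopy equivalent to $\check C$ in our category, such that \emph{the weight-preserving part of $\partial$ is divisible by $p$}.

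\begin{lemma}\label{lemma minimal}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\partial=0$;
\item $H^*(P,\Z_p)$ is torsion-free, and $H^*(P,\F_p)\to H^*(P_{\le t},\F_p)$ is surjective for all $t\in\Q$; and
\item the completion $\widehat K_m$ has torsion-free cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
It is clear that (i) implies (ii) and (iii). For the converses we use the following remark: if a complex of torsion-free modules has torsion-free cohomology, then every cocycle modulo $p$ lifts to a cocycle. Indeed, if $\partial x=py$, then $y$ is a cocycle whose class is torsion. So $y=\partial x'$, and $x-px'$ is a cocycle.

Assume (ii). On $\bar F=F/p$ the differential strictly increases weights. Suppose that it is nonzero, and choose $x\in\bar F_t$ with $\partial x\ne0$ and $t$ as large as possible. Then $x$ is a cocycle of $\bar F/\bar F_{>t}$. By surjectivity, $\bar F$ contains a cocycle of the form $x+\partial y+w$ with $w\in\bar F_{>t}$. But $\partial w=0$ by the choice of $t$, so $\partial x=0$, a contradiction. Thus every element of $\bar F$ is a cocycle. By the remark and Nakayama's lemma, so is every element of $F$. This is (i).

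Assume (iii), so that $F\otimes\widehat U$ has torsion-free cohomology. Choose $n$ prime to $p$ such that $n(t'-t)\ge\frac p{p-1}$ for any two weights $t<t'$ occurring in $F$. Let $\ell_n(u)$ be the coefficient of $z^n$ in $zu'/u$. This gives compatible $\Z_p$-linear maps $U_t\to I_{-nt}$, which extend to $\widehat U_t$ because $I_{-nt}$ is $p$-adically complete. We obtain a chain map
\[
\ell_n:\ F\otimes\widehat U\ \longrightarrow\ G:=\bigoplus_tF_t\otimes I_{-nt}.
\]
Let $x\in F_t$ and $a\in I_{-nt}$. By Lemma \ref{lemma threshold}(a), the element $1+az^n\in U_t$ is a $p$th power in $U_{t'}$ for every weight $t'>t$ of $F$. Hence $x\otimes(1+az^n)$ is a cocycle modulo $p$. We lift it to a cocycle and apply $\ell_n$, which gives a cocycle of $G$ congruent to $x\otimes na$ modulo $pG$. Every element of $G$ is therefore congruent to a cocycle modulo $pG$. It follows that $\partial G\subseteq p\,\partial G$, and so $\partial G\subseteq\bigcap_kp^kG=0$. Since $G[1/p]=F\otimes_{\Z_p}C$, we conclude that $\partial=0$.
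\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tight}]
By universal coefficients, $P$ is $p$-tight if and only if condition (ii) of Lemma \ref{lemma minimal} holds for every $m$. In that case $\check C$ and all the $K_m$ are homotopy equivalent to complexes of torsion-free modules with zero differential. The same is then true of $\mathcal E$ and of its completion, so $H^*(X_P,\Z_p)$ is torsion-free by Proposition \ref{prop polyhedra}. Conversely, each $\widehat K_m[-1]$ is a direct summand of the completion of $\mathcal E$. So if $H^*(X_P,\Z_p)$ is torsion-free, then condition (iii) holds for every $m$.
\end{proof}

\begin{ex}
The boundary of an $r$-dimensional rational polytope meets each half-space in a set which is empty, contractible, or the whole boundary. It is thus $p$-tight for every $p$, although it is not convex.

On the other hand, let $P\subset\R^2$ be the union of the segments from $0$ to $(1,0)$ and from $0$ to $(0,1)$. For $m=(-1,-1)$ the set $P_{\le-1}$ consists of two points, so $P$ is not $p$-tight. Here $K_m=[U_{-1}^2\to U_0]$, and the cokernel of $\widehat U_{-1}\to\widehat U_0$ is a direct summand of $H^2(X_P,\Z_p)$. Take $n\ge2$ prime to $p$ and $a\in C$ with $v(a)=n+\frac12$. Then $1+az^n$ lies in $U_{-1}$ and equals $w^{p^{n-1}}$ for some $w\in U_0$. Since $v(\ell_n(w))=\frac32$ and $\ell_n(\widehat U_{-1})\subseteq I_n$, the class of $w$ has order exactly $p^{n-1}$. The torsion of $H^2(X_P,\Z_p)$ is therefore unbounded.
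\end{ex}

\section{A Stein curve with torsion}\label{sec curve}

In this section $C=\Cp$, and we prove Theorem \ref{thm curve}. We choose $Z$ to be linearly equivalent on $D$ to $p$ times another divisor, and we detect the class of that divisor on $D\smallsetminus Z$ by logarithmic derivatives at the origin.

\subsection{Choosing the punctures}

\begin{lemma}\label{lemma roots}
Let $N>p$ be prime to $p$. There are units $\tau,y_1,\dots,y_N\in\OO_C^\times$ such that
\[
(1-x)^p+\tau x^N=\prod_{i=1}^N(1-y_ix)
\]
and such that $1+\sum c_iy_i$ is a unit for all $c_1,\dots,c_N\in\Z$.
\end{lemma}

\begin{proof}
For any unit $\tau$, the $y_i$ are units whose reductions are the roots of $y^N-y^{N-p}+\bar\tau$. Regard $\bar\tau$ as an indeterminate. The product of the elements $1+\sum c_i\bar y_i$, over all $c\in\F_p^N$, is symmetric in the roots, so it is a polynomial in $\bar\tau$. It suffices to show that this polynomial is nonzero.

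Substituting $\bar\tau=-s^{-N}$ and $y=w/s$ gives the equation $w^N-s^pw^{N-p}-1=0$. By Hensel's lemma all of its roots lie in $\overline\F_p[[s^p]]$. Thus every sum $\sum c_i\bar y_i$ lies in $s^{-1}\overline\F_p[[s^p]]$, which does not contain $-1$.
\end{proof}

Choose integers $N_k\to\infty$ as in the lemma, with corresponding units $\tau_k$ and $y_{k,i}$. Let $\theta_1,\theta_2,\dots\in C$ represent all the classes of the countable group $C/\OO_C$. We choose points $a_k\in D(C)$ inductively, with valuations $\eta_k=v(a_k)<1/k$ that decrease strictly. Put $\Sigma_0=\{0\}$ and
\[
\Sigma_k=\Big\{\sum_{j\le k}a_j^{-1}\Big(1+\sum_ic_{j,i}\,y_{j,i}\Big):\ c_{j,i}\in\Z\Big\}.
\]
Since $pa_j^{-1}\in\OO_C$, the set $\Sigma_{k-1}$ is finite modulo $\OO_C$. We can therefore choose $\eta_k$ so that $-\eta_k\ne v(\sigma-\theta_k)$ for all $\sigma\in\Sigma_{k-1}$. By Lemma \ref{lemma roots}, the last term of any sum in $\Sigma_k$ has valuation exactly $-\eta_k$. Consequently
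\begin{equation}\label{eq far}
v(\sigma-\theta_k)\le-\eta_k\qquad\text{for all }\sigma\in\Sigma_k .
\end{equation}
We let $Z$ be the set of all the points $a_k/y_{k,i}$, and we put $X=D\smallsetminus Z$.

\subsection{The line bundle}

\begin{proof}[Proof of Theorem \ref{thm curve}]
Choose rational numbers $h_k$ with $\eta_{k+1}<h_k<\eta_k$. Let $X_k$ be the disc $B_{h_k}$ with the open discs $\{v(z-\zeta)>k+1\}$ removed, for $\zeta\in Z\cap B_{h_k}$. These affinoids form a Stein exhaustion of $X$. Each $\OO(X_k)$ is a principal ideal domain in which the rational functions are dense \cite[\S2.2]{FvdP}. In particular $\Pic(X)=\limone\OO(X_k)^\times$.

Let $\mathcal L$ be the ideal sheaf on $X$ of the divisor $\sum_k[a_k]$. Its class is represented, up to sign, by the sequence $(1-z/a_{k+1})_k$. Since $N_k\to\infty$, the product
\[
g=\prod_k\Big(1+\frac{\tau_k(z/a_k)^{N_k}}{(1-z/a_k)^p}\Big)
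\]
converges to a meromorphic function on $D$. Its zeros are the points of $Z$, and its poles are the $a_k$, each of order $p$. Thus $g^{-1}$ generates $\mathcal L^{p}$ on $X$, and $\mathcal L^p$ is trivial.

We claim that $\mathcal L$ is not a $p$th power in $\Pic(X)$. Put $\lambda(f)=-f'(0)/f(0)$ and
\[
\Theta_k=I_{-h_k}+\sum_{\zeta\in Z\cap B_{h_k}}\Z\,\zeta^{-1}.
\]
These are closed subgroups of $C$, and $\Theta_{k+1}\subseteq\Theta_k$ because $\eta_{k+1}<h_k$. A unit of $\OO(X_k)$ is a limit of products of constants and factors $(1-z/w)^{\pm1}$ with $w\notin X_k$, and $\lambda(1-z/w)=1/w$. If $w\notin B_{h_k}$, then $1/w\in I_{-h_k}$. If $w$ lies in the disc removed around $\zeta$, then $1/w-1/\zeta\in\OO_C$. Hence $\lambda$ maps $\OO(X_k)^\times$ into $\Theta_k$, and it induces a homomorphism
\[
\Pic(X)\to\limone\Theta_k .
\]
The target is killed by $p$, since $p\Theta_k\subseteq\OO_C\subseteq\Theta_k$. To prove the claim, it is therefore enough to show that $\mathcal L$ has nonzero image.

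If its image were zero, there would be elements $\xi_k\in\Theta_k$ with $\xi_k-\xi_{k+1}=a_{k+1}^{-1}$. The element $\theta=\xi_k+\sum_{j\le k}a_j^{-1}$ would then be independent of $k$, and it would lie in $\Sigma_k+I_{-h_k}$ for every $k$. Take $k$ with $\theta\equiv\theta_k\pmod{\OO_C}$. Then some $\sigma\in\Sigma_k$ satisfies $v(\sigma-\theta_k)>-h_k>-\eta_k$, which contradicts (\ref{eq far}). This proves the claim.

The Kummer sequence embeds $\Pic(X)/p$ in $H^2(X,\mu_p)$, so the Chern class of $\mathcal L$ is nonzero there. It follows that $\mathcal L$ and its Chern class in $H^2(X,\Z_p(1))$ both have order $p$. Finally, the cokernel of $H^1(X,\Z_p(1))\to H^1(X,\mu_p)$ is $H^2(X,\Z_p(1))[p]$, which gives the last assertion.
\end{proof}

\end{document}
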